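\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Class}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\KL}{\textup{KL}}
\newcommand{\TV}{\textup{TV}}
\newcommand{\Cov}{\textup{Cov}}
\newcommand{\Bin}{\textup{Bin}}
\newcommand{\rk}{\textup{rk}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\kns}{\Delta_k^{\textup{kn}}}

\title{Noisy Adaptive Group Testing: Optimality to the Second Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

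\begin{document}
\maketitle

\begin{abstract}
We consider adaptive group testing, in which $k$ defective items among $n$ must be identified from pooled tests that can return both false positives and false negatives. Without noise, the optimal number of tests has long been known up to an additive $O(k)$ term. With noise, the published upper and lower bounds differ in general by a term of order $k\log n$. In this work, we determine the optimal number of noisy tests up to $O(k)$, that is, up to a bounded number of tests per defective. The result holds for every binary channel with positive transition probabilities and for $(\log n)^2\le k\le n^{\theta}$, where $\theta<1$ is arbitrary. It covers both a fixed budget and the expected number of tests. The proof passes through a Bayesian search problem, in which two log-likelihood ratios must reach their thresholds simultaneously. Under an i.i.d.\ design, this boundary-crossing problem costs order $\sqrt{\log n}$ additional tests per defective. We construct a feedback design that reduces the cost to a constant. Its existence rests on an inequality between the two Kullback--Leibler divergences of Bernoulli distributions.
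\end{abstract}

\section{Introduction}

Group testing seeks a small set of defective items in a large population by testing pools of items. It was introduced for blood screening \cite{dorfman} and is now a basic model of sparse inference \cite{ajs}. In the adaptive version, each pool may depend on the earlier outcomes. When tests are error-free, Hwang's algorithm \cite{hwang} finds $k$ defectives among $n$ items with $\log_2\binom nk+O(k)$ tests, and so exceeds the counting bound by a bounded number of tests per defective.

In practice, tests make errors. Specifically, suppose that a pool tests positive with probability $p_1$ if it contains a defective and with probability $p_0$ otherwise, where $0<p_0<p_1<1$. Let $I(q)$ be the mutual information of this channel under a Bernoulli$(q)$ input, let $C=\max_qI(q)$ be its capacity, and let $D$ be the Kullback--Leibler (KL) divergence of Bernoulli$(p_1)$ from Bernoulli$(p_0)$.

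For $k\approx n^\theta$, at least $(1-o(1))k\log(n/k)/C$ tests are needed \cite{bja}. Under symmetric noise, Scarlett \cite{scarlett} added the lower bound $(1-o(1))k\log k/\log(p_1/p_0)$ and gave multistage procedures. An efficient procedure with $(1+o(1))\{k\log(n/k)/C+k\log k/D\}$ tests, which is close to the best bound in \cite{scarlett}, appears in \cite{scarlett2}, and procedures based on noisy binary search appear in \cite{teo}. Sharp thresholds are known for particular non-adaptive designs \cite{chen,coja}, and they meet the capacity bound when $\theta$ is small. When $k$ is proportional to $n$, the adaptive threshold is $(1+o(1))k\log n/D$ \cite{hintze}. All of these are first-order results, and for general $\theta$ they do not match. This leaves open whether the noisy problem can be solved with the same $O(k)$ accuracy as the noiseless one.

Liu and Song \cite{liusong} recently answered the analogous question for sequential multiple testing with a fixed number of data streams. Building on Lorden \cite{lorden67,lorden77}, they pass to a Bayesian problem with a uniform prior and a loss adapted to the frequentist constraint, and they carry a bounded excess sample size back to the frequentist problem. They also identify the optimal sample size with the time at which a vector of log-likelihood ratios (LLRs) enters an orthant. When several coordinates have the same drift, this time has a correction of square-root order. We adopt their notion of second-order optimality, and a similar boundary-crossing problem arises in our setting. Their theorems do not apply directly, since here the number of hypotheses grows and the experiments must be designed.

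\smallskip
\noindent\textbf{Our contributions.}
For $a>0$ and $b\ge0$, define
\begin{equation}\label{eq:Psi}
\Psi(a,b):=\min_{0<q<1}\max\left\{\frac{a}{I(q)},\ \frac{b}{qD}\right\}.
\end{equation}
We prove that for any fixed error probability in $(0,1)$, any $\theta<1$ and $(\log n)^2\le k\le n^\theta$, the smallest sufficient number of tests is
\[
k\,\Psi\bigl(\log(n/k),\ \log n\bigr)+O(k).
\]
The leading constant can be read off from this formula, but the main content is the remainder: there is no term of order $k\sqrt{\log n}$, none of order $k\log\log n$, and indeed no unbounded cost per defective beyond $\Psi$.

First, Theorem \ref{thm:lower} shows that under the uniform prior every successful procedure must drive two LLRs above explicit thresholds. This gives the lower bound.

Second, Theorem \ref{thm:bayes} treats the Bayesian problem with a single defective. We construct a design under which both LLRs of the unknown defective arrive at their thresholds together, at an observable time and with bounded mean error. This is the main technical result.

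Finally, Theorem \ref{thm:upper} converts this design into a procedure for $k$ defectives with frequentist error control, at a bounded additional cost per defective. We deduce expansions with remainder $O(k)$ for a fixed budget and for the expected sample size (ESS). For the ESS, we treat both a known and an unknown number of defectives.

\smallskip
\noindent\textbf{Organization.}
Section \ref{sec:form} sets up the problem. Section \ref{sec:main} states the three theorems above, and Section \ref{sec:app} applies them to the different criteria. Section \ref{sec:concl} lists open questions. The longer proofs are in the appendices.

\section{Frequentist Formulation and Notions of Optimality}\label{sec:form}

Let $A\subset[n]:=\{1,\ldots,n\}$ be the unknown set of defectives. At time $t\ge1$, a pool $G_t\subset[n]$ is chosen using the earlier outcomes and auxiliary randomness. Under $\Pb_A$, given the past and $G_t$, the outcome $Y_t$ is Bernoulli$(p_1)$ if $G_t\cap A\ne\emptyset$ and Bernoulli$(p_0)$ otherwise. A procedure consists of a rule for choosing pools, a stopping time $T$, and a decision $\hat A\subset[n]$ made at time $T$. It succeeds on the event
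\[
\cE_A:=\{T<\infty,\ \hat A=A\}.
\]
Logarithms are natural. The following assumption is in force throughout.

\begin{assumption}\label{as}
The numbers $0<p_0<p_1<1$, $\theta\in(0,1)$ and $\beta\ge1$ are fixed, $n$ is sufficiently large, and $(\log n)^2\le k\le n^\theta$.
\end{assumption}

The exponent $\beta$ only restricts error levels to be at least $n^{-\beta}$. The letter $c$ denotes a positive constant that may change from line to line. Unless stated otherwise, it depends only on $p_0,p_1,\theta,\beta$, as do the constants in $O(\cdot)$.

\subsection{Error Criteria and Second-Order Optimality}

\begin{problem}\label{cl:known}
When the number of defectives is known to be $k$, let $\kns(\alpha)$ be the class of procedures with $\Pb_A(\cE_A)\ge1-\alpha$ for all $A$ of size $k$.
\end{problem}

\begin{problem}\label{cl:all}
When no such information is trusted, let $\Delta(\alpha)$ be the class of procedures with $\Pb_A(\cE_A)\ge1-\alpha$ for all $A\subset[n]$.
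\end{problem}

For either class $\Delta$, the minimal ESS with $k$ defectives is
\[
T_k^{\min}(\Delta):=\inf_{\Delta}\ \max_{|A|=k}\E_A[T].
\]
We also denote by $N_k^{\min}(\alpha)$ the smallest integer $N$ such that some procedure in $\kns(\alpha)$ never uses more than $N$ tests.

\begin{definition}
A sequence of procedures in $\Delta$, indexed by $n$, is \emph{second-order optimal} if $\max_{|A|=k}\E_A[T]-T_k^{\min}(\Delta)=O(k)$.
\end{definition}

This is the bounded-excess requirement of \cite{liusong}, imposed per defective. First-order optimality would allow any excess of size $o(k\log n)$.

\subsection{Properties of the Benchmark}

For $q\in[0,1]$, let $f_q$ be the Bernoulli mass function with mean $p_q:=(1-q)p_0+qp_1$. Put
\[
\ell:=\log(f_1/f_0),\qquad d_x(q):=\KL(f_x\mid f_q),\qquad \imath_q(x,y):=\log\frac{f_x(y)}{f_q(y)},\qquad x,y\in\{0,1\}.
\]
Then $D=\KL(f_1\mid f_0)$ and $I(q)=(1-q)d_0(q)+qd_1(q)$. The function $I$ is strictly concave, vanishes at $0$ and $1$, and has derivative $d_1-d_0$. Its maximizer $q^*$ satisfies $d_0(q^*)=d_1(q^*)=C$, and $d_0$ is increasing.

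On $[q^*,1)$, the ratio $qD/I(q)$ increases continuously to infinity. Let $q(a,b)$ be the smallest $q\in[q^*,1)$ with $qD/I(q)\ge b/a$. It attains the minimum in \eqref{eq:Psi}. Writing $q=q(a,b)$ and $\Psi=\Psi(a,b)$, we have $I(q)\Psi=a$ and $qD\Psi\ge b$, with equality in the latter if $q>q^*$. Define
\[
\lambda:=\frac1{d_0(q)}\in(0,1/C],\qquad \mu:=\frac{d_0(q)-d_1(q)}{d_0(q)D}\in[0,1/D].
\]
Since $\mu=0$ when $q=q^*$, we obtain
\begin{equation}\label{eq:dual}
\lambda d_0(q)=\lambda d_1(q)+\mu D=1,\qquad \Psi=\lambda a+\mu qD\Psi=\lambda a+\mu b.
\end{equation}
For any $q'\in(0,1)$, concavity gives $I(q')\le(1-q')d_0(q)+q'd_1(q)$, so $\lambda I(q')+\mu q'D\le1$. Hence, for all $a'>0$ and $b'\ge0$,
\begin{equation}\label{eq:lip}
\Psi(a',b')\ge\lambda a'+\mu b',\qquad\text{and thus}\qquad |\Psi(a,b)-\Psi(a',b')|\le\frac{|a-a'|}{C}+\frac{|b-b'|}{D}.
\end{equation}

\section{From a Bayesian Search Problem to Frequentist Optimality}\label{sec:main}

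In this section, we first derive a lower bound under the uniform prior (Subsection \ref{sub:lower}). We then consider a Bayesian problem with one defective (Subsection \ref{sub:bayes}) and transfer its solution to the frequentist classes (Subsection \ref{sub:transfer}).

\subsection{A Lower Bound under the Uniform Prior}\label{sub:lower}

Let $\bar\Pb$ and $\bar\E$ refer to the model in which $A$ is uniformly distributed over the subsets of size $k$. The proof of the next theorem is in Appendix \ref{app:lower}.

\begin{theorem}\label{thm:lower}
Suppose Assumption \ref{as} holds. Consider either an arbitrary procedure and $b=\log n$, or a procedure in $\Delta(\alpha)$ with $n^{-\beta}\le\alpha<1$ and $b=\log(n/\alpha)$. Then, for all $x\ge1$,
\[
\bar\Pb\Bigl(\cE_A,\ T\le k\Psi\bigl(\log(n/k),b\bigr)-ckx\Bigr)\le4e^{-x}.
\]
\end{theorem}

The two arguments of $\Psi$ correspond to two tasks. Locating a defective requires $\log(n/k)$ units of information. Ruling out that it is simply absent requires an LLR of $b$, and only pools in which it is the sole defective contribute to this LLR. If a fraction $q$ of the pools contain a defective, the two tasks advance at rates at most $I(q)$ and $qD$.

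\begin{remark}
Each task is behind an earlier lower bound: the first in \cite{bja}, and the second in \cite{scarlett,hintze}. A similar trade-off arises in channel coding when one message needs special protection \cite{bnz}.
\end{remark}

\subsection{Bayesian Search with Bounded Excess}\label{sub:bayes}

Consider a set $\cC$ of at most $e^a$ items, called a \emph{cell}. A \emph{search rule} tests subsets $G_1,\ldots,G_T$ of $\cC$. Given $b\ge0$, let $q=q(a,b)$. For $j\in\cC$, put $X_t^j:=\ind\{j\in G_t\}$ and
\[
S_t(j):=\sum_{s\le t}\imath_q(X_s^j,Y_s),\qquad L_t(j):=\sum_{s\le t}X_s^j\,\ell(Y_s).
\]
Thus $L_t(j)$ is the LLR of ``$j$ is the only defective in $\cC$'' against ``$\cC$ has no defective''. Let $\rk(j)$ be the position of $j$ when the items are sorted by decreasing $L_T$, with ties broken by index.

In the Bayesian problem, $\cC$ contains exactly one defective $i$, drawn uniformly. Then $\rk(\cdot)$ orders the items by posterior probability. We charge one unit per test and use the terminal loss
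\begin{equation}\label{eq:loss}
\log\rk(i)+\bigl(b-L_T(i)\bigr)^+.
\end{equation}
As we will see, this loss measures, up to a constant factor, the work that remains before a frequentist guarantee can be given. The rule in the next theorem has the same guarantee for every $i$. The proof is in Appendix \ref{app:bayes}.

\begin{theorem}\label{thm:bayes}
Fix $\bar r<\infty$. There are constants $a_0$ and $c$, depending only on $p_0,p_1,\bar r$, with the following property. Let $a\ge a_0$, $0\le b\le\bar ra$, $q=q(a,b)$ and $\Psi=\Psi(a,b)$. For every nonempty cell with at most $e^a$ items, there is a search rule such that:
\begin{enumerate}[label=(\alph*)]
\item For a deterministic $s_0\ge a/c$, we always have $s_0\le T\le ca$. The indicators $X_t^j$, for $t\le s_0$ and $j\in\cC$, are i.i.d.\ Bernoulli$(q)$.
\item If $i$ is the only defective in the cell, then
\[
\E|S_T(i)-a|+\E|L_T(i)-qD\Psi|+\E\log\rk(i)\le c.
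\]
\end{enumerate}
\end{theorem}

When $i$ is the only defective, \eqref{eq:dual} shows that under any design
\begin{equation}\label{eq:mart}
\lambda S_t(i)+\mu L_t(i)-t\quad\text{is a martingale with bounded increments.}
\end{equation}
Therefore the rule in Theorem \ref{thm:bayes} has $\E[T]=\Psi+O(1)$, and its expected loss \eqref{eq:loss} is $O(1)$.

\begin{remark}\label{rk:sqrt}
Suppose $b/a\ge q^*D/C$ and the Bernoulli$(q)$ design is used throughout. Then $(S_t(i)/I(q),\,L_t(i)/(qD))$ is a random walk whose coordinates both have drift one and must both reach $\Psi$. This is the symmetric case of \cite[Appendix C]{liusong}. For fixed $q$, the mean crossing time is $\Psi+h_0\sqrt\Psi+o(\sqrt\Psi)$, where $h_0>0$ is the expected maximum of a centered Gaussian vector with the covariance of one step. Even if this time were observable, the excess would be of order $\sqrt a$.
\end{remark}

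The difficulty in removing this excess is twofold. The gap between the two coordinates depends on the unknown item $i$. Moreover, any correction that is visible in the law of the outcomes wastes information. In our design, each item tracks the gap that it would have if it were the defective. The tests are divided into stages of geometrically decreasing length, and each item offsets its gap through the number of pools it joins in the next stage. The stage lengths are chosen so that, given the past outcomes, this number is almost binomial. The outcomes then remain almost i.i.d., while the gap shrinks to a bounded size.

\begin{remark}
Steering a hidden quantity while the observed process keeps its law is the mechanism of the insider in Kyle's model \cite{kyle}, especially in the version with gradually arriving information \cite{back}. Feedback stages of decreasing length appear in \cite{ooi}, and our bound on the rank is a variant of the usual random coding argument with information densities \cite{ppv}. The mechanism works here only if each stage removes more variance than it creates. Lemma \ref{lem:var} shows that this holds for every binary channel.
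\end{remark}

\subsection{Transfer to the Frequentist Classes}\label{sub:transfer}

\begin{theorem}\label{thm:upper}
Suppose Assumption \ref{as} holds, and let $n^{-\beta}\le\alpha<1$.
\begin{enumerate}[label=(\alph*)]
\item There is a procedure in $\Delta(\alpha)$ such that, for every $A$ of size $k$,
\[
\E_A\Bigl[\bigl(T-k\Psi(\log(n/k),\log(n/\alpha))\bigr)^+\Bigr]\le ck.
\]
\item There is a procedure in $\kns(n^{-\beta})$ such that, for every $A$ of size $k$,
\[
\E_A\Bigl[\bigl(T-k\Psi(\log(n/k),\log n)\bigr)^+\Bigr]\le ck.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:upper}. The procedure applies the Bayesian rule to random cells and abandons a cell early if the outcomes do not look like those of a single defective. The ranks are then resolved jointly for many cells, at a bounded cost per cell. The procedure in part (a) takes $k$ as an input, but its error guarantee holds whatever the true number of defectives is.

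\section{Applications under Different Criteria}\label{sec:app}

\subsection{Fixed Budget}

\begin{theorem}\label{thm:fixed}
Suppose Assumption \ref{as} holds, and fix $\alpha\in(0,1)$. Then
\[
N_k^{\min}(\alpha)=k\Psi\bigl(\log(n/k),\log n\bigr)+O(k),
\]
where the implied constant may depend on $\alpha$.
\end{theorem}

\begin{proof}
For the lower bound, apply Theorem \ref{thm:lower} with $x\ge1$ such that $4e^{-x}<1-\alpha$. For the upper bound, stop the procedure of Theorem \ref{thm:upper}(b) after $\lceil k\Psi(\log(n/k),\log n)+2ck/\alpha\rceil$ tests. By Markov's inequality, its error probability is at most $n^{-\beta}+\alpha/2\le\alpha$ for large $n$.
\end{proof}

\subsection{Expected Sample Size}

\begin{theorem}\label{thm:ess}
Suppose Assumption \ref{as} holds. Uniformly over $n^{-\beta}\le\alpha\le1/\log n$,
\begin{align*}
T_k^{\min}(\kns(\alpha))&=k\Psi\bigl(\log(n/k),\log n\bigr)+O(k),\\
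T_k^{\min}(\Delta(\alpha))&=k\Psi\bigl(\log(n/k),\log(n/\alpha)\bigr)+O(k).
\end{align*}
The procedures in Theorem \ref{thm:upper} are second-order optimal in the respective classes.
\end{theorem}

\begin{proof}
Theorem \ref{thm:upper} gives the upper bounds. Let $\Psi$ denote the relevant value. Integrating the bound of Theorem \ref{thm:lower} over $x$ gives $\bar\E[(k\Psi-T)^+;\cE_A]\le5ck$. Hence every procedure in the class satisfies
\[
\max_{|A|=k}\E_A[T]\ge\bar\E[T;\cE_A]\ge(1-\alpha)k\Psi-5ck.
\]
Finally, $\Psi=O(\log n)$ by \eqref{eq:dual}, so $\alpha k\Psi=O(k)$.
\end{proof}

\subsection{Discussion}

Let $k=\lfloor n^\theta\rfloor$ and $\theta^*:=1-C/(q^*D)$. Theorem \ref{thm:fixed} and \eqref{eq:lip} give $N_k^{\min}(\alpha)=\Psi(1-\theta,1)\,k\log n+O(k)$. For $\theta\le\theta^*$, this reads
\[
N_k^{\min}(\alpha)=\frac1C\log\binom nk+O(k),
\]
which is the noisy counterpart of Hwang's bound. For $\theta>\theta^*$, both terms in \eqref{eq:Psi} are active, and the remainder is still $O(k)$ in spite of Remark \ref{rk:sqrt}.

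The expansions also separate criteria that agree to first order. Take $\alpha=1/\log n$. If $\theta<\theta^*$, the minimal ESS of Classes \ref{cl:known} and \ref{cl:all} differ by $O(k)$. If $\theta>\theta^*$, then by \eqref{eq:lip} they differ by a term of exact order $k\log\log n$.

\begin{example}
For symmetric noise with $p_0=1-p_1=0.11$, we have $C\approx0.347$, $D\approx1.631$ and $\theta^*\approx0.575$. At $\theta\approx0.822$, the optimal $q$ is $0.8$ and $\Psi(1-\theta,1)\approx0.77$. The lower bounds of \cite{bja,scarlett} and the upper bound of \cite{scarlett2} give about $0.51$ and $1.02$ for this coefficient.
\end{example}

\section{Conclusions and Future Work}\label{sec:concl}

We have determined the optimal number of noisy adaptive group tests to within a constant per defective. The lower bound and the procedure both come from a Bayesian boundary-crossing problem in two dimensions, whose square-root correction is removed by a feedback design.

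Some questions are not settled here. First, Lemma \ref{lem:var} uses that a centered function of a binary outcome is determined by its covariance with that outcome. We do not know whether the remainder stays $O(k)$ for larger outcome alphabets. Second, our constants are not uniform as $\theta\to1$, $p_0\to0$ or $p_1\to1$, and we have not identified the coefficient of $k$. Finally, it would be of interest to find one procedure that is second-order optimal for all $k$ at once.

\appendix

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $a=\log(n/k)$ and write $b=\log(n/\alpha')$, so that $\alpha'=1$ in the first case and $\alpha'=\alpha$ in the second. Let $q,\Psi,\lambda,\mu$ be as in \eqref{eq:dual}. For $|A|=k$ and $i\in A$, define
\[
S_t:=\sum_{s\le t}\imath_q\bigl(\ind\{G_s\cap A\ne\emptyset\},Y_s\bigr),\quad
L_t^i:=\sum_{s\le t}\ind\{G_s\cap A=\{i\}\}\,\ell(Y_s),\quad
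\bar L_t:=\frac1k\sum_{i\in A}L_t^i.
\]
Then $L_t^i$ is the LLR of $\Pb_A$ against $\Pb_{A\setminus\{i\}}$. Similarly, $S_t$ is the LLR of $\Pb_A$ against the law $\mathbb Q$ under which the procedure is fed i.i.d.\ outcomes from $f_q$. The events $\cE_A$ are disjoint, so a change of measure gives
\[
\bar\E[e^{-S_T};\cE_A]=\binom nk^{-1}\sum_{|A|=k}\mathbb Q(\cE_A)\le\binom nk^{-1}\le e^{-ka}.
\]
For every $B$ of size $k-1$, we have $\sum_{i\notin B}\Pb_B(\cE_{B\cup\{i\}})\le\alpha'$. By convexity and another change of measure,
\[
\bar\E[e^{-\bar L_T};\cE_A]\le\frac1{k\binom nk}\sum_{|A|=k}\sum_{i\in A}\Pb_{A\setminus\{i\}}(\cE_A)\le\frac{\alpha'\binom n{k-1}}{k\binom nk}=\frac{\alpha'}{n-k+1}\le2e^{-b}.
\]
By Markov's inequality, outside an event of $\bar\Pb$-probability at most $3e^{-x}$, success implies $S_T\ge ka-x$ and $\bar L_T\ge b-x$. With $c_1:=1/C+1/D$, it then implies
\begin{equation}\label{eq:orthant}
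\lambda S_T+\mu k\bar L_T\ge k\Psi-c_1kx.
\end{equation}

Next, let $M_t:=\lambda S_t+\mu k\bar L_t-t$. Its increments are bounded by a constant. By \eqref{eq:dual}, their conditional mean under $\Pb_A$ is $0$ if the pool has at most one defective, and $-\mu D$ otherwise. If \eqref{eq:orthant} holds and $T\le k\Psi-(c_1+1)kx$, then $M_T\ge kx$. The maximal form of the Azuma--Hoeffding inequality for supermartingales gives
\[
\Pb_A\Bigl(\max_{t\le k\Psi}M_t\ge kx\Bigr)\le\exp\{-kx^2/(c\Psi)\}\le e^{-x},
\]
because $\Psi=O(\log n)$, $k\ge(\log n)^2$ and $x\ge1$. Adding the two exceptional probabilities proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:bayes}}\label{app:bayes}

In this appendix, constants depend only on $p_0,p_1,\bar r$. Since $b\le\bar ra$, the value $q=q(a,b)$ lies in a fixed compact subinterval of $(0,1)$. The parameters introduced below are continuous in $q$, so all strict inequalities between them hold uniformly.

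\subsection{Construction of the Search Rule}

Write $I=I(q)$, $\imath=\imath_q$ and $V=q(1-q)$. Let $X$ be Bernoulli$(q)$, and let $Y$ have law $f_X$ given $X$. Define
\[
J:=\KL(f_q\mid f_0),\qquad g(y):=\frac1J\log\frac{f_q(y)}{f_0(y)}.
\]
Then $\E g(Y)=1$, $\E\imath(X,Y)=I$, and
\begin{equation}\label{eq:split}
x\ell(y)=\imath(x,y)+Jg(y),\qquad qD=I+J.
\end{equation}
The following lemma is proved in Appendix \ref{app:var}.

\begin{lemma}\label{lem:var}
For each $q\in(0,1)$, there are a number $\kappa\ne0$ and a function $h$ on $\{0,1\}^2$, both continuous in $q$, such that
\[
w(x,y):=\frac{Ig(y)-\imath(x,y)}{\kappa}=x-q+h(x,y),\qquad \E[h(X,Y)\mid Y]=0,\qquad \sigma^2:=\E h(X,Y)^2<V.
\]
\end{lemma}

Set
\[
\nu:=V-\sigma^2,\qquad \gamma:=\frac{\nu}{2V},\qquad \rho:=1-\gamma=\frac{1+\sigma^2/V}{2}<1,\qquad H(\tau):=\sqrt\tau\log\tau.
\]
Also let $e_y:=w(1,y)-w(0,y)=-\ell(y)/\kappa$, which is nonzero for $y\in\{0,1\}$. We choose a small constant $\epsilon_0>0$, then a large constant $\tau_*$, and finally a large $a_0$.

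We first describe an \emph{encoder}, which produces inputs $X_t\in\{0,1\}$ from private randomness and the past outcomes. It maintains a clock $\tau_j$ and a gap $U_j$. Sums below run over the tests of the current stage.

\smallskip
\noindent\textbf{Stage 0.} Let $\tau_0:=\Psi$ and $s_0:=\lceil\epsilon_0\tau_0\rceil$. Use $s_0$ i.i.d.\ Bernoulli$(q)$ inputs. Draw independent $\zeta_0,\zeta_1$, uniform on $(-1/2,1/2)$, and put
\[
\tau_1:=\tau_0-\sum g(Y_t),\qquad U_1:=\sum w(X_t,Y_t)+e_0\zeta_0+e_1\zeta_1.
\]
For $\epsilon_0$ small and $a_0$ large, we always have $\tau_*\le\tau_0/2\le\tau_1\le2\tau_0$.

\smallskip
\noindent\textbf{Stage $j\ge1$.} Write $(\tau,U)=(\tau_j,U_j)$ and $s=\lfloor\gamma\tau\rfloor$. Draw $\xi\sim\cN(0,\nu\tau/4)$ and put $R:=U/2+\xi$. Let $\tilde R$ be the point of $[-H(\tau),H(\tau)]$ closest to $R$, and let $N$ be the integer closest to $qs-\tilde R$. Since $\tau\ge\tau_*$, we have $0\le N\le s$. Use $s$ inputs, chosen uniformly among the binary sequences with $N$ ones. Put
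\[
\tau_{j+1}:=\tau-\sum g(Y_t),\qquad U_{j+1}:=U+\sum w(X_t,Y_t).
\]
Stop if $\tau_{j+1}<\tau_*$ or $|\tau_{j+1}-\rho\tau|>\tau^{2/3}$. Otherwise, go to stage $j+1$.

\smallskip
The clocks, the stage lengths and the total length $T$ depend only on the outcomes. In the \emph{search rule}, every item of the cell runs its own copy of the encoder, with independent private randomness and the common outcomes. The pool $G_t$ consists of the items whose current input is $1$.

Let $\bar\tau_j:=\rho^{j-1}\tau_1$. Suppose stage $j\ge1$ is executed. For $1\le m<j$, we have $|\tau_{m+1}/(\rho\tau_m)-1|\le\tau_m^{-1/3}/\rho$. For $\tau_*$ large, this gives $\tau_{m+1}\le\tau_m(1+\rho)/2$, and so $\sum_{m<j}\tau_m^{-1/3}$ is at most a fixed multiple of $\tau_*^{-1/3}$. Enlarging $\tau_*$, we conclude that for every outcome sequence,
\begin{equation}\label{eq:envelope}
\bar\tau_j/2\le\tau_j\le2\bar\tau_j\quad\text{whenever stage $j$ is executed.}
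\end{equation}
In particular, only stages with $\bar\tau_j\ge\tau_*/2$ can be executed, and sums over $j$ below are restricted to these. Stage $j$ and all later stages together use at most $c\bar\tau_j$ tests.

\begin{proof}[Proof of Theorem \ref{thm:bayes}]
Part (a) follows from the construction, \eqref{eq:envelope} and $\tau_0=a/I$.

For part (b), note that the outcomes are those obtained by sending the inputs of item $i$ through the channel. Let $\tau_{\rm end}$ and $U_{\rm end}$ be the final clock and the final gap of item $i$. By the definition of $w$, \eqref{eq:split} and $I\tau_0=a$,
\[
S_T(i)-a=-I\tau_{\rm end}-\kappa(U_{\rm end}-e_0\zeta_0-e_1\zeta_1),\qquad
L_T(i)-qD\Psi=S_T(i)-a-J\tau_{\rm end}.
\]
Both have bounded absolute mean, by Lemma \ref{lem:end} below.

It remains to bound the rank. Let $\mathbf Y=(Y_1,\ldots,Y_T)$, let $P$ be its mass function, and let $Q$ be its mass function when the outcomes are i.i.d.\ from $f_q$. Denote by $x_t(\omega,\mathbf y)$ the $t$-th input of the encoder with private randomness $\omega$, which depends on $\mathbf y$ only through $y_1,\ldots,y_{t-1}$. Then
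\[
P(\mathbf y)=\E_\omega\prod_tf_{x_t(\omega,\mathbf y)}(y_t).
\]
For $j\ne i$, the randomness $\omega_j$ of item $j$ is independent of $(\omega_i,\mathbf Y)$. Hence $\E[e^{S_T(j)}\mid\omega_i,\mathbf Y]=P(\mathbf Y)/Q(\mathbf Y)$. By \eqref{eq:split}, $L_T(j)-S_T(j)$ does not depend on $j$, so
\[
\rk(i)\le1+\sum_{j\ne i}e^{S_T(j)-S_T(i)}.
\]
The conditional form of Jensen's inequality gives
\[
\E\log\rk(i)\le\E\log\Bigl(1+e^{a-S_T(i)}\frac{P(\mathbf Y)}{Q(\mathbf Y)}\Bigr)\le\log2+\E|S_T(i)-a|+\E\log^+\frac{P(\mathbf Y)}{Q(\mathbf Y)}.
\]
The last term is bounded by Lemma \ref{lem:lr} below.
\end{proof}

\subsection{Supporting Lemmas}

The next three lemmas concern a single encoder whose inputs are sent through the channel.

\begin{lemma}\label{lem:end}
We have $\E[|\tau_{\rm end}|+|U_{\rm end}|]\le c$.
\end{lemma}

\begin{proof}
Call stage $0$ \emph{regular} if $|U_1|\le H(\tau_1)$. Call stage $j\ge1$ regular if $|\tau_{j+1}-\rho\tau_j|\le\tau_j^{2/3}$ and $|U_{j+1}|\le H(\tau_{j+1})$. Since $\E w(X,Y)=0$, Hoeffding's inequality shows that stage $0$ is irregular with probability at most $c\exp\{-(\log\tau_0)^2/c\}$.

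Consider stage $j\ge1$, started from $(\tau,U)$ with $|U|\le H(\tau)$. Given the inputs, the outcomes are independent. Since $|N-qs|\le H(\tau)+1$, the conditional mean of $\sum g(Y_t)$ is $\gamma\tau+O(H(\tau))$. So the first requirement for regularity fails with probability at most $c\exp(-\tau^{1/3}/c)$.

For the second requirement, write $\E[h(X,Y)\mid X]=\chi(X-q)$. Then $\chi^2V\le\sigma^2$, and because $\sigma^2<V$,
\[
\vartheta:=\frac{1-\chi}{2}\quad\text{satisfies}\quad 0<\vartheta\le\frac{1+\sigma/\sqrt V}{2}<\Bigl(\frac{1+\sigma^2/V}{2}\Bigr)^{1/2}=\sqrt\rho.
\]
Given the inputs, $\sum w(X_t,Y_t)=(1+\chi)(N-qs)+Z$, where $Z$ is a sum of $s$ independent, bounded, centered terms. If $|\xi|\le H(\tau)/2$, then $\tilde R=R$, and therefore
\[
|U_{j+1}-\vartheta U|\le2|\xi|+|Z|+1.
\]
Let $\varepsilon:=(\sqrt\rho-\vartheta)/4$. For $\tau_*$ large, we have $\varepsilon H(\tau)\ge1$, and the first requirement implies $H(\tau_{j+1})\ge(\vartheta+3\varepsilon)H(\tau)$. The second requirement then holds as soon as $2|\xi|\le\varepsilon H(\tau)$ and $|Z|\le\varepsilon H(\tau)$. Thus stage $j$ is irregular with conditional probability at most $c\exp\{-(\log\tau)^2/c\}$.

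If all stages are regular, then $1<\tau_{\rm end}<\tau_*$ and $|U_{\rm end}|\le H(\tau_*)$. If the first irregular stage is $j\ge1$, then $|\tau_{\rm end}|+|U_{\rm end}|\le c\bar\tau_j$, since $|U_j|\le H(\tau_j)$ and at most $c\bar\tau_j$ tests remain. In all cases, $|\tau_{\rm end}|+|U_{\rm end}|\le c\tau_0$. By \eqref{eq:envelope}, the expectation is at most
\[
c+c\tau_0e^{-(\log\tau_0)^2/c}+c\,\E\sum_{j\ge1}\bar\tau_je^{-(\log\bar\tau_j)^2/c}.
\]
This is bounded, because $(\bar\tau_j)$ is a geometric sequence with ratio $\rho$.
\end{proof}

We will use the following standard facts about the total variation distance $\TV$.
\begin{enumerate}[label=(N\arabic*)]
\item Let $N\sim\Bin(m,\pi)$, with $\pi$ in a compact subset of $(0,1)$, and let $\zeta$ be independent and uniform on $(-1/2,1/2)$. The density of $N+\zeta$ is at most $c/\sqrt m$, and its distance from $\cN(m\pi,m\pi(1-\pi))$ is at most $c/\sqrt m$. This is the local limit theorem; see, e.g., \cite{ouimet}.
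\item If $B\sim\cN(0,v)$ is independent of $(Z_1,Z_2,Z_3)$, then the laws of $(Z_1,B+Z_2+Z_3)$ and $(Z_1,B+Z_2)$ are within $\E\min\{1,|Z_3|/\sqrt v\}$ of each other.
\item $\TV(\cN(0,v),\cN(0,v'))\le c|v'/v-1|$.
\end{enumerate}

\begin{lemma}\label{lem:stage}
Run one stage with clock $\tau\ge\tau_*$ and gap $U\sim\cN(0,\nu\tau)$. Let $\mathbf Y^s$ be its outcomes and $U'$ the new gap. Then the law of $(\mathbf Y^s,U')$ is within $c\tau^{-1/3}$ in total variation of the product law $f_q^{\otimes s}\otimes\cN(0,\nu\rho\tau)$.
\end{lemma}

\begin{proof}
The variables $R=U/2+\xi$ and $B:=U/2-\xi$ are independent and centered normal, each with variance $\nu\tau/2=V\gamma\tau=Vs+O(1)$. The inputs and outcomes are generated from $R$ and further independent randomness, so $B$ is independent of all of them. By Lemma \ref{lem:var},
\[
U'=B+\sum h(X_t,Y_t)+(R+N-qs).
\]
The last term is at most $1/2$ in absolute value unless $|R|>H(\tau)$, which has probability at most $c/\tau$. By (N2), dropping it changes the joint law by at most $c/\sqrt\tau$. By (N1) and (N3), the law of $N$ is within $c/\sqrt\tau$ of $\Bin(s,q)$. So, with a further error of $c/\sqrt\tau$, we may assume that the inputs are i.i.d.\ Bernoulli$(q)$ and independent of $B$. Then $\mathbf Y^s\sim f_q^{\otimes s}$.

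Now condition on $\mathbf Y^s$. For $y\in\{0,1\}$, let $m_y$ be the number of outcomes equal to $y$, and let $N_y$ be the number of those whose input is $1$. The $N_y$ are independent $\Bin(m_y,\pi_y)$ variables, where $\pi_y:=\Pb(X=1\mid Y=y)$. Since $\E[h\mid Y]=0$, we have $h(x,y)=h_y(x-\pi_y)$ for some constants $h_y$. Thus
\[
\sum h(X_t,Y_t)=\sum_yh_y(N_y-m_y\pi_y).
\]
By (N2), we may add an independent uniform variable on $(-1/2,1/2)$ to each $N_y$, with error $c/\sqrt\tau$. Outside an event of probability at most $c\tau^{-1/3}$, we have $|m_y-sf_q(y)|\le\tau^{2/3}$ for both $y$. In that case, by (N1), the conditional law of the modified $U'$ is within $c/\sqrt\tau$ of a centered normal law with variance
\[
\frac{\nu\tau}2+\sum_yh_y^2m_y\pi_y(1-\pi_y)=\frac{\nu\tau}{2}+\sigma^2\gamma\tau+O(\tau^{2/3})=\nu\rho\tau+O(\tau^{2/3}).
\]
An application of (N3) finishes the proof.
\end{proof}

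\begin{lemma}\label{lem:lr}
With $P$ and $Q$ as in the proof of Theorem \ref{thm:bayes}, $\E\log^+\{P(\mathbf Y)/Q(\mathbf Y)\}\le c$.
\end{lemma}

\begin{proof}
Consider a modified encoder in which $U_1$ is replaced by a fresh $\cN(0,\nu\tau_1)$ variable. Let $\E'$ denote expectation for this encoder, let $P'$ be the mass function of its outcomes, and put $\Lambda:=\log\{P'(\mathbf Y)/Q(\mathbf Y)\}$.

\smallskip
\noindent\textbf{Step 1: we show that $\E'[(\Lambda^+)^2]\le c$.}
The outcomes of stage $0$ have the same law under $P'$ and $Q$. We condition on them, which fixes $(\bar\tau_j)$. Then $\Lambda=\sum_{j\ge1}\Lambda_j$, where $\Lambda_j$ is the log-ratio of the conditional probabilities of the outcomes of stage $j$ given the earlier outcomes. We set $\Lambda_j=0$ if stage $j$ is not executed.

Given $N$, the outcomes of a stage have the law obtained from i.i.d.\ inputs conditioned to contain $N$ ones. This law is at most $f_q^{\otimes s}/\Pb(\Bin(s,q)=N)$ pointwise. Since $|N-qs|\le H(\tau_j)+1$, Stirling's formula bounds the binomial probability below by $\exp\{-c(\log\tau_j)^2\}$. Averaging over $N$ gives
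\begin{equation}\label{eq:sup}
\Lambda_j\le c(\log\bar\tau_j)^2.
\end{equation}

Next, consider the pair formed by the outcomes of stages $1,\ldots,j$ and $U_{j+1}$, where $U_{j+1}$ is replaced by a fixed symbol if stage $j+1$ is not executed. We compare its law under the modified encoder with a reference law. Under the reference law, the outcomes follow $Q$ and, if the encoder continues, $U_{j+1}$ is conditionally $\cN(0,\nu\tau_{j+1})$. Let $\varepsilon_j$ be the total variation distance between the two laws, so that $\varepsilon_0=0$.

Stage $j$ acts on the pair with index $j-1$ through a Markov kernel, which cannot increase total variation. Apply this kernel to the reference law with index $j-1$. By Lemma \ref{lem:stage} and \eqref{eq:envelope}, the result is within $c\bar\tau_j^{-1/3}$ of the reference law with index $j$. Here we also use (N3) and the fact that $|\tau_{j+1}-\rho\tau_j|\le\tau_j^{2/3}$ when the encoder continues. Therefore
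\[
\varepsilon_j\le\varepsilon_{j-1}+c\bar\tau_j^{-1/3},\qquad\text{and hence}\qquad\varepsilon_j\le c\bar\tau_j^{-1/3},
\]
by summing a geometric series.

The quantity $\E'[(1-e^{-\Lambda_j})^+]$ is the total variation distance between two laws of the outcomes of stages $1,\ldots,j$. The first is $P'$. The second follows $P'$ before stage $j$ and $Q$ during stage $j$. They are within $\varepsilon_j$ and $\varepsilon_{j-1}$ of $Q$, respectively, so this quantity is at most $\varepsilon_j+\varepsilon_{j-1}$. For $0\le x\le K$, we have $x^2\le K(1+K)(1-e^{-x})$. Together with \eqref{eq:sup}, this yields
\[
\E'[(\Lambda_j^+)^2]\le c(\log\bar\tau_j)^4\,\bar\tau_j^{-1/3}.
\]
By Minkowski's inequality, $\E'[(\Lambda^+)^2]^{1/2}\le c\sum_j(\log\bar\tau_j)^2\bar\tau_j^{-1/6}\le c$.

\smallskip
\noindent\textbf{Step 2: we return to the actual encoder.}
Given the outcomes of stage $0$, the actual $U_1$ equals a constant plus $\sum_ye_y(N_y+\zeta_y)$. Here the $N_y$ are independent binomials, as in the proof of Lemma \ref{lem:stage}, and one of them has at least $s_0/2$ trials. By (N1), the conditional density of $U_1$ is at most $c/\sqrt{\tau_0}$. Its ratio $Z$ to the $\cN(0,\nu\tau_1)$ density, evaluated at $U_1$, therefore satisfies
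\[
Z\le c\exp\{U_1^2/(\nu\tau_0)\}.
\]
After stage $0$, both encoders follow the same kernels. So $Z$ is the likelihood ratio of $(\mathbf Y,U_1)$ between the actual and the modified encoder.

Up to a bounded term, the actual $U_1$ is a sum of $\lceil\epsilon_0\tau_0\rceil$ i.i.d.\ bounded centered variables. For $\epsilon_0$ small, Hoeffding's inequality thus gives $\E'[Z^2]=\E[Z]\le c$. Since $P(\mathbf Y)/P'(\mathbf Y)=\E'[Z\mid\mathbf Y]$ and $\log^+x\le x$,
\[
\E\log^+\frac{P(\mathbf Y)}{Q(\mathbf Y)}\le\E\frac{P(\mathbf Y)}{P'(\mathbf Y)}+\E'[Z\Lambda^+]\le\E'[Z^2]+\bigl(\E'[Z^2]\,\E'[(\Lambda^+)^2]\bigr)^{1/2}\le c.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:var}}\label{app:var}

Write $v(p):=p(1-p)$, and let $\textup{kl}(p,p')$ be the KL divergence of Bernoulli$(p)$ from Bernoulli$(p')$. For $p\in(p_0,1)$, define
\[
F(p):=v(p)\left(\frac{\textup{kl}(p_0,p)}{\textup{kl}(p,p_0)}\right)^2.
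\]

\begin{proof}[Proof of Lemma \ref{lem:var}]
Let $\eta:=p_1-p_0$, $d_0:=d_0(q)$ and $D':=\KL(f_0\mid f_1)$. Put $z:=\log(f_q/f_0)$. By \eqref{eq:split},
\[
W(x,y):=Ig(y)-\imath(x,y)=\frac{qD}{J}z(y)-x\ell(y),\qquad\text{and}\qquad\E W(X,Y)=0.
\]
Write $W$ for $W(X,Y)$, and define $\kappa:=\Cov(W,Y)/\Cov(X,Y)$, where $\Cov(X,Y)=V\eta$. The variable $W-\kappa(X-q)$ is centered and uncorrelated with $Y$. As $Y$ is binary, its conditional mean given $Y$ is zero. It remains to show that $\E[(W-\kappa(X-q))^2]<\kappa^2V$, that is,
\begin{equation}\label{eq:goal}
\E[W^2]<2\kappa\,\Cov(W,X).
\end{equation}
This forces $\kappa\ne0$, and we can then take $h=W/\kappa-(x-q)$.

We have $\E[W\mid X=0]=-qDd_0/J$, so $\E[W\mid X]=\omega(X-q)$ with $\omega:=Dd_0/J$. Let $\varphi:=\omega(Y-p_q)/\eta$. Then
\[
\kappa\,\Cov(W,X)=\omega\,\Cov(W,Y)/\eta=\E[W\varphi].
\]
Thus \eqref{eq:goal} is equivalent to $\E[(W-\varphi)^2]<\E[\varphi^2]$.

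Since $\E[W-\varphi\mid X]=0$, we can write $W-\varphi=\gamma_X(Y-p_X)$, where $\gamma_x:=W(x,1)-W(x,0)-\omega/\eta$. The identities
\[
z(1)-z(0)=\frac{J+d_0}{q\eta},\qquad \ell(1)-\ell(0)=\frac{D+D'}{\eta}
\]
give $\gamma_0=D/\eta$ and $\gamma_1=-D'/\eta$. After division by $D^2/\eta^2$, the required inequality becomes
\[
(1-q)v(p_0)+qv(p_1)(D'/D)^2<v(p_q)(d_0/J)^2.
\]
This says that $F(p_q)-v(p_0)>q\{F(p_1)-v(p_0)\}$, which follows from Lemma \ref{lem:F} because $p_q-p_0=q(p_1-p_0)$.
\end{proof}

\begin{lemma}\label{lem:F}
The function $G(p):=\{F(p)-v(p_0)\}/(p-p_0)$ is strictly decreasing on $(p_0,1)$.
\end{lemma}

\begin{proof}
The notation in this proof is local.

\smallskip
\noindent\textbf{Step 1: a formula for $G'$.}
Put
\[
\delta:=p-p_0,\quad s:=\frac12\log\frac p{p_0},\quad t:=\frac12\log\frac{1-p_0}{1-p},\quad x:=2(s+t),\quad \bar p:=\frac t{s+t}.
\]
Then $\textup{kl}(p_0,p)=x(\bar p-p_0)$ and $\textup{kl}(p,p_0)=x(p-\bar p)$. So there is $r\in(-1,1)$ with
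\[
\bar p-p_0=\delta(1+r)/2,\qquad p-\bar p=\delta(1-r)/2,
\]
and the ratio of the two divergences is $R:=(1+r)/(1-r)$. Their derivatives in $p$ are $\delta/v(p)$ and $x$, respectively. Using $v(p)-\delta v'(p)=v(p_0)+\delta^2$, we find
\[
-\delta^2G'(p)=F(p)-\delta F'(p)-v(p_0)=v(p_0)(R^2-1)+R^2\Bigl[\delta^2-\frac{4\delta}{x(1+r)}+\frac{4v(p)}{1-r}\Bigr].
\]
Multiplying by $(1-r)^3/4$ turns the right-hand side into
\[
v(p_0)r(1-r)+v(p)(1+r)^2+\frac{\delta^2}{4}(1+r)^2(1-r)-\frac\delta x(1-r^2).
\]
Expand the quadratic $v$ around $\bar p$ in the first two terms. The terms in $\delta^2$ cancel, and $v'(\bar p)=2(s-t)/x$. The expression therefore equals $(\delta/x)\Gamma$, where
\[
\Gamma:=h(1+3r)-(1-r^2)(1+t-s),\qquad h:=\frac{x\,v(\bar p)}{\delta}=\frac{2st}{(s+t)\delta}.
\]
We must show that $\Gamma>0$.

\smallskip
\noindent\textbf{Step 2: hyperbolic form.}
Let $\phi(y):=y\coth y$ and $\psi(y):=\phi(y)^2-y^2=(y/\sinh y)^2$. We have
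\[
\coth s=\frac{p+p_0}{\delta}=\frac{2\bar p}{\delta}-r,\qquad \coth t=\frac{2-p-p_0}{\delta}=\frac{2(1-\bar p)}{\delta}+r.
\]
Hence
\begin{equation}\label{eq:chord}
\phi(s)=h-rs,\qquad\phi(t)=h+rt.
\end{equation}
It follows that $\psi(s)-\psi(t)=(s+t)\{(1-r^2)(t-s)-2rh\}$, and so
\begin{equation}\label{eq:Gamma}
\Gamma=(1+r)(h-1+r)+\frac{\psi(t)-\psi(s)}{s+t}.
\end{equation}
We need three facts on $(0,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item The function $\phi$ is increasing, $\phi(y)>\max\{1,y\}$, and $\phi(y)-1\le y^2/3$. This follows from $\coth y>1$ and the expansion $\phi(y)=1+\sum_{j\ge1}2y^2/(y^2+j^2\pi^2)$.
\item The function $\phi+\psi$ is nondecreasing, and hence at least $2$. Indeed, $\psi=\phi-y\phi'$, so $(\phi+\psi)'=-y^2(\phi'/y)'$, and $\phi'(y)/y=\sum_{j\ge1}4j^2\pi^2/(y^2+j^2\pi^2)^2$ is decreasing.
\item The function $\phi\psi$ is nonincreasing. Its logarithmic derivative is $3/y+\tanh y-3\coth y$. This is nonpositive if and only if $3\sinh 2y\le2y(\cosh2y+2)$, which holds by comparing Taylor coefficients.
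\end{enumerate}
By \eqref{eq:chord}, $h$ is a convex combination of $\phi(s)$ and $\phi(t)$, so $h>1$. Also, $r=\{\phi(t)-\phi(s)\}/(s+t)$.

\smallskip
\noindent\textbf{Case 1: $t\ge s$.}
Here $r\ge0$, and (ii) gives $\psi(t)-\psi(s)\ge-r(s+t)$. By \eqref{eq:Gamma}, $\Gamma\ge(1+r)(h-1)+r^2>0$.

\smallskip
\noindent\textbf{Case 2: $t<s$.}
Put $f:=-r\in(0,1)$. By (i) and \eqref{eq:chord}, $\phi(s)=h+fs\le h+f\phi(s)$, so $1/\phi(s)\ge(1-f)/h$. By (iii),
\[
\frac{\psi(t)-\psi(s)}{s+t}\ge\psi(t)\,\frac{\phi(s)-\phi(t)}{(s+t)\phi(s)}=\frac{f\psi(t)}{\phi(s)}\ge\frac{f(1-f)\psi(t)}{h}.
\]
Thus $h\Gamma/(1-f)\ge h(h-1)-f\{h-\psi(t)\}$. Let $m:=\phi(t)-1\in(0,t^2]$. Then $h=1+m+ft$ by \eqref{eq:chord}, and $\psi(t)\ge1-m$ by (ii). Since $(m+ft)^2\ge f^2m$, we conclude that
\[
\frac{h\Gamma}{1-f}\ge(m+ft)^2+m(1-2f)+ft(1-f)\ge m(1-f)^2+ft(1-f)>0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

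We will repeatedly use two elementary properties of the sum of $\ell(Y_t)$ over tests of a single item. If the item is defective, the sum increases by $x\ge0$ within at most $c(1+x)$ tests on average, and it ever drops by $x$ with probability at most $e^{-x}$. If the item is not defective, the same statements hold with the directions reversed. These follow from Wald's identity and Ville's inequality.

\subsection{The Procedure}

Let $u:=\lceil\log n\rceil$ and $z:=\log(256k/\alpha')$, where $\alpha'=\alpha$ in part (a) and $\alpha'=1$ in part (b). For $1\le m\le k$, put
\[
a_m:=\log(2n/m),\qquad b_m:=a_m+z,\qquad \Psi_m:=\Psi(a_m,b_m).
\]
Under Assumption \ref{as}, $(1-\theta)\log n\le a_m\le b_m\le c\log n$. So Theorem \ref{thm:bayes} applies with a fixed $\bar r$, and the values $q(a_m,b_m)$ lie in a fixed compact subinterval of $(0,1)$. Choose a constant $\varepsilon>0$ with $2\varepsilon\le(p_1-p_0)q(1-q)$ on this interval, and a large constant $K$.

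\smallskip
\noindent\textbf{Phase I: search.}
Start with $\cV=[n]$ and $m=k$. While $m>k/u$ and fewer than $128k$ trials have been made, perform the following trial.

Form a cell $\cC$ by including each item of $\cV$ independently with probability $1/m$. Abandon the trial if $\cC$ is empty or has more than $2n/m$ items. Otherwise, run the rule of Theorem \ref{thm:bayes} with $(a,b)=(a_m,b_m)$. Abandon the trial at the first $t\le s_0$, if there is one, such that
\[
\Bigl|\sum_{s\le t}(Y_s-p_q)\Bigr|>K+\varepsilon t.
\]
If the trial is not abandoned, \emph{record} the cell, together with its threshold $b_m$ and the values $L_T(j)$. Then remove the cell from $\cV$ and decrease $m$ by one. Recorded cells are thus disjoint.

\smallskip
\noindent\textbf{Phase II: location.}
Divide the recorded cells into batches of $u$ cells, with the last batch possibly smaller. Apply the rule of Lemma \ref{lem:batch} below to each batch, giving up after $u^3$ tests. Unless it gives up, the rule returns one candidate $i_\cC$ in each cell of the batch.

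\smallskip
\noindent\textbf{Phase III: certification.}
Starting from $L_T(i_\cC)$, test each candidate alone and add $\ell(Y)$ for each outcome. Continue until the total is at least the threshold of the cell, or until $u^2$ tests have been made. In the former case, the candidate is \emph{certified}. Let $\mathcal F$ be the set of certified candidates.

\smallskip
\noindent\textbf{Phase IV: clean-up.}
Apply the rule of Lemma \ref{lem:clean} below to $[n]\setminus\mathcal F$, and call the result $A'$. Let $\mathcal F'$ be the set of certified candidates whose cells meet $A'$. Apply the same rule to $\mathcal F'$, and call the result $A''$. Put
\[
\hat A:=A'\cup A''\cup(\mathcal F\setminus\mathcal F').
\]
In part (a), this is the decision. Part (b) has one more phase, described in Step 5.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
\textbf{Step 1: error probability.}
Let $A\subset[n]$ be arbitrary. Consider a trial whose cell contains no defective, and an item $j$ of this cell. Accumulate $\ell(Y)$ over the tests of this trial that contain $j$ and over the certification tests of $j$ for this cell. The exponential of this sum is a nonnegative martingale with initial value one. By Ville's inequality and a union bound over $j$, the cell produces a certified candidate with conditional probability at most $e^{a_m}e^{-b_m}=e^{-z}$. Hence the number $Z$ of certified candidates from cells without defectives satisfies
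\[
\E_A[Z]\le128ke^{-z}=\alpha'/2.
\]
Both calls in Phase IV are correct with probability at least $1-n^{-\beta-1}$. When they are, $A\subset\hat A$. Moreover, any $i_\cC\in\hat A\setminus A$ then lies in $\mathcal F\setminus\mathcal F'$. The other items of $\cC$ are outside $\mathcal F$ and outside $A'$, so $\cC$ has no defective. Thus $|\hat A\setminus A|\le Z$. In part (a), the error probability is at most $\alpha/2+n^{-\beta-1}\le\alpha$.

From now on, $|A|=k$.

\smallskip
\noindent\textbf{Step 2: cost of Phase I.}
Condition on the past and on the cell of a trial. Let $\tilde T$ be the number of tests in the trial, and let $\mathcal R$ be the event that the cell is recorded. We claim that
\begin{equation}\label{eq:trial}
\E[\tilde T-\Psi_m\ind_{\mathcal R}]\le c.
\end{equation}
This is trivial if the trial is abandoned before testing.

Suppose the cell has $j\ne1$ defectives. The first $s_0$ outcomes are i.i.d.\ from $f_{q'}$, where $q'=1-(1-q)^j$. Since $|q'-q|\ge q(1-q)$, their mean differs from $p_q$ by at least $2\varepsilon$. By Hoeffding's inequality, the trial survives $t\le s_0$ tests with probability at most $ce^{-t/c}$. As $s_0\ge a_m/c$ and $\tilde T\le ca_m$, we obtain
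\begin{equation}\label{eq:screen}
\E[\tilde T]\le c,\qquad\Pb(\mathcal R)\le n^{-1/c}.
\end{equation}

Suppose instead that the cell has exactly one defective $i$. By Hoeffding's inequality, the trial is abandoned at time $t$ with probability at most $2\exp(-4K\varepsilon-2\varepsilon^2t)$. For $K$ large, this gives $\Pb(\mathcal R)\ge1/2$ and $\E[\tilde T;\mathcal R^c]\le c$. By \eqref{eq:mart},
\[
\E[\tilde T]=\E[\lambda S_{\tilde T}(i)+\mu L_{\tilde T}(i)].
\]
On $\mathcal R^c$, the quantity inside the last expectation is at most $c\tilde T$. On $\mathcal R$, by \eqref{eq:dual}, it equals
\[
\Psi_m+\lambda\{S_T(i)-a_m\}+\mu\{L_T(i)-qD\Psi_m\}.
\]
Theorem \ref{thm:bayes}(b) now yields \eqref{eq:trial}.

The variables $\tilde T-\Psi_m\ind_{\mathcal R}$ are bounded in absolute value by $cu$, and there are at most $128k$ of them. By \eqref{eq:trial}, their sum is at most $ck$ plus a martingale whose second moment is at most $cku^2\le ck^2$. Each value of $m$ is recorded at most once. By \eqref{eq:lip} and $\sum_{m\le k}\log(k/m)\le k$,
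\[
\sum_{m\le k}\Psi_m\le k\Psi\bigl(\log(n/k),\log(n/\alpha')\bigr)+ck.
\]
Hence the number $T_{\rm I}$ of tests in Phase I satisfies
\[
\E_A\Bigl[\bigl(T_{\rm I}-k\Psi(\log(n/k),\log(n/\alpha'))\bigr)^+\Bigr]\le ck.
\]
It remains to show that the other phases use $O(k)$ tests on average.

\smallskip
\noindent\textbf{Step 3: Phase I records almost $k$ cells.}
Let $B$ be the sum of $\bigl||\cC\cap A|-1\bigr|$ over the recorded cells. In each trial, the expected number of defectives in the cell is at most $k/m\le u$. By \eqref{eq:screen},
\begin{equation}\label{eq:B}
\E_A[B]\le128k(u+1)n^{-1/c}\le kn^{-1/(2c)}.
\end{equation}
As long as the running value of $B$ is at most $k/(2u)$, the set $\cV$ contains between $m/2$ and $3m/2$ defectives. The next cell then has exactly one defective with probability at least $\frac12(1-1/m)^{3m/2}\ge1/16$. By Chebyshev's inequality, it is too large with probability at most $m/n\le1/32$. So it is recorded with probability at least $1/64$.

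Consequently, the probability that Phase I ends with $m>k/u$ is at most
\[
\Pb_A\bigl(B>k/(2u)\bigr)+\Pb\bigl(\Bin(128k,1/64)\le k\bigr)\le n^{-1/c}.
\]
The expected number of recorded cells is therefore at least $k-ck/u$.

\smallskip
\noindent\textbf{Step 4: cost of Phases II--IV.}
Call a recorded cell \emph{simple} if it has exactly one defective, and call a batch simple if all its cells are. Apply Theorem \ref{thm:bayes}(b) to each of the at most $128k$ trials. With $i$ denoting the defective of the cell and $b$ its threshold, we get
\begin{equation}\label{eq:totalloss}
\E_A\sum_{\text{simple cells}}\Bigl\{\log\rk(i)+\bigl(b-L_T(i)\bigr)^+\Bigr\}\le ck.
\end{equation}

There are at most $B$ non-simple batches, and each costs at most $2u^3$ tests in Phases II and III. By \eqref{eq:B}, their expected total cost is $O(k)$.

There are at most $k/u+1$ batches in all. By Lemma \ref{lem:batch} and \eqref{eq:totalloss}, the simple ones use $O(k)$ tests in Phase II on average. Since $\log\rk(i)\le u$, the conditional expected cost of one simple batch is at most $cu^2$. So it is given up with probability at most $c/u$. It returns a wrong candidate with probability at most $cu^23^{-u}$, and such batches contribute $O(k)$ to the expected cost of Phase III.

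Certifying a correct candidate in a simple cell takes at most $c\{1+(b-L_T(i))^+\}\le cu$ tests in conditional expectation. By \eqref{eq:totalloss}, the expected total is $O(k)$. By Markov's inequality, each such certification fails with probability at most $c/u$.

Call a cell \emph{solved} if it is simple and its defective is certified. The preceding bounds and Step 3 show that the expected number of defectives outside solved cells is at most $ck/u$. The first call in Phase IV involves only such defectives. So does the second, unless the first is incorrect, which has probability at most $n^{-\beta-1}$. By Lemma \ref{lem:clean}, Phase IV uses at most $c(k/u+1)\log n=O(k)$ tests on average. This proves part (a).

\smallskip
\noindent\textbf{Step 5: known number of defectives.}
In part (b), Step 1 shows that $Z':=|\hat A\setminus A|$ has mean at most $1/2+n\cdot n^{-\beta-1}\le2$. We add rounds $j=1,2,\ldots$, and stop before a round if at most $k$ items remain in $\hat A$. Each item of $\hat A$ keeps a new sum of $\ell(Y)$ over its individual tests in these rounds. In round $j$, each remaining item is tested until its sum is at least $j$ or at most $-(\beta+2)\log n$. In the latter case, it is deleted.

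The probability that some defective is deleted is at most $kn^{-\beta-2}$. If none is deleted and Phase IV was correct, the final set is $A$. So the error probability is at most $n^{-\beta-1}+kn^{-\beta-2}\le n^{-\beta}$.

Round $j$ takes place only if some non-defective item has survived $j-1$ rounds. Given $Z'$, this has probability at most $Z'e^{-(j-1)}$. Each defective uses $O(1)$ tests per round on average, and each non-defective item uses $O(\log n)$ tests in total on average. The expected additional cost is thus at most $c(k+\log n)\E_A[Z']=O(k)$. This proves part (b).
\end{proof}

\subsection{Supporting Lemmas}

The first lemma is the backtracking walk of Feige, Raghavan, Peleg and Upfal \cite{frpu}. We include a proof of the form that we need.

\begin{lemma}\label{lem:tree}
Consider a finite rooted tree in which every node has at most two children. One unknown leaf, at unknown depth $d$, is marked. Call a node \emph{good} if it lies on the path from the root to this leaf. Suppose that goodness of any node can be checked with at most $c_0$ tests and conditional error probability at most $1/12$. Then, for each integer $v\ge1$, there is a rule that returns a leaf, uses at most $6c_0(d+v)$ tests on average, and is wrong with probability at most $2(d+v)3^{-v}$.
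\end{lemma}

\begin{proof}
Attach a path of $v$ new nodes below each leaf. A new node is good if and only if its leaf is. Start at the root, and at each step check the current node and its children. If the current node is declared bad, move to its parent. Otherwise, move to a child that is declared good. Stay in place if the required move is impossible. Stop on reaching the end of an attached path, and return its leaf.

With conditional probability at least $3/4$, all checks in a step are correct, and the walk moves closer to the end of the good path. Otherwise, the distance to that end grows by at most one. So the expected number of steps is at most $2(d+v)$.

Let $R_t$ be the distance from the walk to the set of good nodes. While $R_t\ge1$, the process $3^{R_t}$ is a supermartingale. Hence each excursion away from the good nodes reaches distance $v+1$ with probability at most $3^{-v}$. A wrong answer requires this distance, and the number of excursions is at most the number of steps.
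\end{proof}

By repeating a test a bounded number of times, one can decide whether a pool contains a defective with error probability at most $1/24$.

\begin{lemma}\label{lem:batch}
Suppose that at most $u$ disjoint ranked cells each contain exactly one defective, with ranks $r_1,r_2,\ldots$. There is a rule that returns one item per cell, uses at most $c(u+\sum_j\log r_j)$ tests on average, and is wrong with probability at most $cu^23^{-u}$.
\end{lemma}

\begin{proof}
Encode the positive integers by a binary prefix code in which $r$ has length at most $1+2\log_2r$. Encode a vector of ranks by concatenation, and take the tree of all prefixes of the possible codewords. The true vector is a leaf of depth $d\le u+2\sum_j\log_2r_j\le cu^2$.

A prefix fixes the rank in some cells, restricts it in at most one further cell, and leaves the others free. Pool all the items that the prefix excludes. Since each cell has exactly one defective, the prefix is good if and only if this pool contains no defective. Apply Lemma \ref{lem:tree} with $v=u$.
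\end{proof}

The last lemma uses repeated noisy binary search, as in \cite{teo}.

\begin{lemma}\label{lem:clean}
For any $\cV\subset[n]$, there is a rule that returns $A\cap\cV$ with probability at least $1-n^{-\beta-1}/2$ and uses at most $c(|A\cap\cV|+1)\log n$ tests on average.
\end{lemma}

\begin{proof}
List the items of $\cV$, and append a dummy item that is regarded as defective. In a balanced binary tree of intervals, mark the first defective. An interval is good if and only if it contains a defective and the items before it do not. This can be checked with at most two pools. With $v=\lceil c\log n\rceil$, Lemma \ref{lem:tree} finds the first defective with error probability at most $n^{-\beta-3}$, using $O(\log n)$ tests on average.

Remove the returned item and repeat until the dummy is returned. Report the removed items. There are at most $n+1$ repetitions, so all are correct with probability at least $1-(n+1)n^{-\beta-3}$. In that case, there are exactly $|A\cap\cV|+1$ of them. The expected number of repetitions is therefore at most $|A\cap\cV|+2$.
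\end{proof}

\end{document}
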